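\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{When are Large Projective Banach Lattices Free?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B42, 03E50}

\begin{abstract}
De Pagter and Wickstead identified the projective Banach lattices with the
almost contractive retracts of free Banach lattices, and conjectured that those
without a topological order unit are free. We show that, up to lattice
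isomorphism and in density $\aleph_1$, the conjecture is independent of ZFC.
More generally, let $P$ be projective of density at most $\kappa$, and assume
either that $P$ is a contractive retract of a free Banach lattice or that
$\mathrm{MA}(\kappa)$ holds. Then the free product $P*FBL(\kappa)$ is isomorphic
to $FBL(\kappa)$. If $\kappa$ has uncountable cofinality, $P$ itself is
isomorphic to $FBL(\kappa)$ precisely when it is not generated, as a closed
ideal, by fewer than $\kappa$ elements. We construct in ZFC a projective Banach
lattice of density $\cc$ for which both conclusions fail.
\end{abstract}
\maketitle

\section{Introduction.}

Large projective objects tend to be free. For modules this is the subject of a
paper of Bass \cite{Ba}, and \v S\v cepin's characterization of the Tychonoff
cubes among non-metrizable absolute retracts \cite{Sc} is a topological
counterpart. Here we find out how far the principle holds for Banach lattices.

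A Banach lattice $P$ is \emph{projective} if every lattice homomorphism
$T:P\to Y/J$ into a quotient Banach lattice lifts, for each $\epsilon>0$, to a
lattice homomorphism into $Y$ of norm at most $(1+\epsilon)\|T\|$. De Pagter and
Wickstead, who introduced the notion, proved that the projective lattices are
the almost contractive retracts of the free Banach lattices $FBL(\kappa)$
\cite[Theorem 10.3]{PW}. They conjectured in \cite[\S12]{PW} that any of them
which lacks a topological order unit is itself free.

Later work has mainly concerned particular classes and permanence properties.
Avil\'es, Mart\'inez-Cervantes and Rodr\'iguez Abell\'an \cite{AMR} determined
the projective $C(K)$-spaces, and Kania and Niwi\'nski \cite{KN} studied direct
sums and semiprojectivity. Closest to our subject is the work of
Mart\'inez-Fern\'andez and Tradacete \cite{MT} on the free product $P*W$. They
show that free products of projectives are projective and that a free factor of
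a free Banach lattice need not be free. They also ask whether one factor in every
free product decomposition of $FBL(\aleph_0)$ is isomorphic to $FBL(\aleph_0)$.

We strengthen ``retract of a free Banach lattice'' first to ``free factor with a
free complement'' and then to ``free''. Let $\kappa$ be infinite and let $P$ be
projective of density at most $\kappa$. Suppose that $P$ is a contractive retract
of a free Banach lattice, or else that Martin's axiom $\mathrm{MA}(\kappa)$
holds. Then:
\begin{enumerate}
\item $P*FBL(\kappa)$ is isomorphic to $FBL(\kappa)$, with absolute constants
(Theorem \ref{stable}).
\item If $\kappa$ has uncountable cofinality, $P$ is isomorphic to $FBL(\kappa)$
if and only if it is not generated, as a closed ideal, by fewer than $\kappa$
elements (Corollary \ref{main}).
\end{enumerate}
For $\kappa=\aleph_1$ the condition in (2) says that $P$ has no topological order
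unit. Both statements fail for a projective lattice of density $\cc$ (Theorem
\ref{example}). So under Martin's axiom the range $\kappa<\cc$ is exact, and at
$\aleph_1$ the conjecture is independent of ZFC. It is necessary to work up to
isomorphism rather than isometry (Remark \ref{rem}).

In \S2 we translate the problem into one about retracts of $\ell_\infty(I)$. The
next two sections deal with adjoining countably many generators to a given
lattice, \S3 when the new generators are dominated by old elements and \S4 in
general. In \S5 we iterate this transfinitely, where the difficulty is to stop
small losses of norm from accumulating. We remove the free complement in \S6,
which also answers the question from \cite{MT} with $\aleph_0$ replaced by any
cardinal of uncountable cofinality. The counterexample is in \S7, and \S8 lists
some questions.

\section{Notation.}

Banach lattices are real, \emph{homomorphism} means linear lattice homomorphism
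and $\cong$ denotes lattice isomorphism. Operations on vectors are
coordinatewise. To \emph{clip} a number to an interval is to replace it by the
nearest point of the interval. We write $V$ for $\ell_\infty$ over any countably
infinite set, so that $V\times V=V$, and put $[v]=\sum_k2^{-k}|v_k|$ for
$v\in\ell_\infty(\N)$.

By \cite[\S\S4--5]{PW}, $FBL(I)$ is a lattice of positively homogeneous functions
on $\ell_\infty(I)$. Its generators are the coordinate functions, and the
\emph{lattice polynomials} in them are dense. Every bounded family $(y_i)$ in a
Banach lattice is the image of the generators under a unique homomorphism, of
norm $\sup\|y_i\|$. Each member of $FBL(I)$ depends on countably many coordinates
and is continuous on bounded sets for coordinatewise convergence. We put
$FBL(\emptyset)=\{0\}$.

\begin{lemma}\label{dom}
If $f\in FBL(I)$ there is $a\in\ell_1(I)_+$ with $\|a\|_1\le\|f\|$ and
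$|f(x)|\le\sum_ia_i|x_i|$ for all $x$.
\end{lemma}
\begin{proof}
On lattice polynomials, the infimum of $\|a\|_1$ over the finitely supported $a$
that dominate in this way is a lattice norm which is $1$ on the generators. By
the universal property it is at most the free norm. Expanding $f$ in a series of
polynomials gives dominating vectors $a^n$ with $\|a^n\|_1\le\|f\|+1/n$. A
coordinatewise cluster point of these works for finitely supported $x$, and so by
continuity for all $x$.
\end{proof}

For $X\subseteq\ell_\infty(I)$ let $L(X)$ be the Banach lattice of restrictions to
$X$ of members of $FBL(I)$, with the quotient norm. Its order is pointwise. A map
$\Phi:X\to\ell_\infty(J)$ is \emph{admissible} if its coordinates form a bounded
family in $L(X)$, and the supremum of their norms is its \emph{norm}. If
$\Phi(X)\subseteq Y$ then $f\mapsto f\circ\Phi$ is a homomorphism $L(Y)\to L(X)$
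of norm $\|\Phi\|$. So admissible maps may be composed, and an
\emph{equivalence}, meaning an admissible bijection with admissible inverse,
induces a lattice isomorphism.

A \emph{retract} is the range $X$ of an idempotent admissible self-map $\rho$ of
$\ell_\infty(I)$. The real homomorphisms on $L(X)$ are then the evaluations at
points of $X$. Suppose that $q:FBL(I)\to P$ and $j:P\to FBL(I)$ are homomorphisms
with $qj$ the identity. The images of the generators under $jq$ are the
coordinates of an idempotent $\rho$ with $f\circ\rho=jqf$. Its range $X$ is the
common zero set of $\ker q$, whatever $j$ may be, and
$L(X)=FBL(I)/\ker q\cong P$. By \cite[Propositions 6.8 and 10.2]{PW}, the
projective lattices of density at most $\kappa$ are therefore, isometrically, the
$L(X)$ for which $X\subseteq\ell_\infty(\kappa)$ admits a retraction of norm at
most $1+\epsilon$ for every $\epsilon>0$. We call $P$ a \emph{contractive
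retract} if $q$ and $j$ can be taken contractive. Here too we may take
$|I|=\kappa$, since $j(P)$ involves at most $\kappa$ generators.

The free product $P*W$ is generated by copies of $P$ and $W$, and any two
homomorphisms from these into a Banach lattice have a unique common extension,
whose norm is the larger of their norms \cite[\S3]{MT}. If $X$ is a retract then
\[L(X)*FBL(J)=L\big(X\times\ell_\infty(J)\big).\]
Indeed, a pair of homomorphisms defines one on $FBL(I\sqcup J)$. This takes the
same value at $f$ and at $f\circ(\rho\times\mathrm{id})$, as one checks on
generators, so it factors through the right hand side.

We need some ways of recognizing members of $L(X)$. Call a family $(f_\theta)$ in
$L(X)$, indexed by a compact metric space, \emph{regular} if for every
$\epsilon>0$ there is $g\in L(X)$ with $\|g\|<\epsilon$ such that
$|f_\theta-f_{\theta'}|\le g$ whenever $\theta,\theta'$ are sufficiently close.

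\begin{lemma}\label{calc}
\begin{enumerate}
\item If $u,f_1,f_2,\ldots\in L(X)$, $|f_n|\le u$ and $\phi$ is continuous on
$Q=[-1,1]^{\N}$, then $u\phi(f_1/u,f_2/u,\ldots)$, taken to be $0$ where $u=0$,
lies in $L(X)$. In particular $L(X)$ is closed under continuous positively
homogeneous functions of finitely many variables.
\item The pointwise supremum and infimum of a regular family lie in $L(X)$.
\item Let $y,y_\theta:X\to\ell_\infty(J)$ be admissible, with $|y_\theta|\le y$
and each coordinate of $(y_\theta)$ regular. Then $(f\circ y_\theta)$ is regular
for every $f\in FBL(J)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $\phi$ for which (1) holds form a closed sublattice of $C(Q)$ containing the
constants and the coordinates, so the Stone--Weierstrass theorem applies. In (2)
the extrema over increasingly fine finite nets form a Cauchy sequence. Part (3)
is clear for polynomials, and follows in general by applying Lemma \ref{dom} to
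the error in a polynomial approximation.
\end{proof}

\begin{lemma}\label{modulus}
Let $r:B\times V\to V$ and $\beta:B\to V_+$ be admissible. There are
$u\in L(B)_+$, with norm bounded in terms of $\|r\|$ and $\|\beta\|$, and a
continuous concave increasing $\mu:[0,\infty)\to[0,1]$ with $\mu(0)=0$, such that
\[[r(b,v)-r(b,v')]\le u(b)\,\mu\big([v-v']/u(b)\big)\qquad(|v|,|v'|\le\beta(b)).\]
The right hand side is read as $0$ if $u(b)=0$. Any larger $u$ will also do.
\end{lemma}
\begin{proof}
For $n\ge1$ choose polynomials $p_k$, almost all zero, with
$\sum_k2^{-k}\|r_k-p_k\|<4^{-n}$. For $n=0$ take $p_k=0$. By Lemma \ref{dom} the
left hand side is at most $L_n[v-v']+u_n(b)$, where $L_n$ is a constant, $L_0=0$
and $\|u_n\|=O(4^{-n})$. Put $u=\sum2^nu_n$ and $\mu(x)=\inf_n(L_nx+2^{-n})$.
\end{proof}

\section{Dominated Extensions.}

\begin{definition}
An \emph{extension} of $B\subseteq\ell_\infty(I)$ is a set $Z\subseteq B\times V$
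for which there is an admissible $r:B\times V\to V$ such that each $r(b,\cdot)$
retracts $V$ onto $Z_b=\{z:(b,z)\in Z\}$. It is \emph{dominated} by an admissible
$\beta:B\to V_+$ if $|z|\le\beta(b)$ on $Z$. A \emph{trivialization} of $Z$ is an
equivalence $Z\times V\to B\times V$ which leaves $b$ unchanged. Its
\emph{constant} is the larger of its norm and that of its inverse.
\end{definition}

The device of encoding a point of a retract by a sequence converging to it comes
from Toru\'nczyk's factor theorem \cite{To}. The recursion below also resembles
the feedback scheme of Schalkwijk and Kailath \cite{SK}.

\begin{lemma}\label{shear}
Suppose that $|r(b,z+d)-z|\le T|d|$ for $(b,z)\in Z$ and $d\in V$, where $T$ is a
non-negative matrix with row sums at most $K$. Then $Z$ has a trivialization with
constant bounded in terms of $K$ and $\|r\|$.
\end{lemma}
\begin{proof}
Given $(b,z)$ and a bounded sequence $(w_n)_{n\ge0}$ in $V$, put
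\[v_n=z+2^{-n}w_n,\qquad w_0'=v_0,\qquad w_n'=2^n\big(v_n-r(b,v_{n-1})\big).\]
For $n\ge1$ we have $|w'_n|\le|w_n|+2T|w_{n-1}|$, so $(b,z,w)\mapsto(b,w')$ is
admissible.

Conversely, any $(b,w')$ determines $v_n$ and $z_n=r(b,v_n)$ recursively, and
$|z_n-z_{n-1}|\le2^{-n}T|w_n'|$. Thus $z=\lim z_n$ is an admissible function of
$(b,w')$ with values in $Z_b$. The vectors $w_n=2^n(v_n-z)$ satisfy $w_0=w'_0-z$
and $|w_n|\le|w'_n|+\sum_{m\ge n}2^{n-m}T|w_m'|$ for $n\ge1$. This is the
required inverse.
\end{proof}

Taking $r(v)=v^+$ gives an equivalence
\begin{equation}\label{cone}
V\to V_+\times V\quad\text{whose first component has norm at most }2.
\end{equation}
To arrange the hypothesis of Lemma \ref{shear} in other cases we use a continuous
error-correcting code. Write $\langle y\rangle$ for the average of the moduli of
the coordinates of $y\in\R^m$.

\begin{lemma}\label{code}
Given $N\in\N$ and $0<\delta\le1$, there are $m$ and continuous maps
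$c:Q\to[-1,1]^m$ and $D:[-1,1]^m\to Q$ such that $\langle y-c(\xi)\rangle\le1/8$
implies $|D(y)_k-\xi_k|\le\delta$ for $k\le N$.
\end{lemma}
\begin{proof}
Let $c(\xi)$ list the real and imaginary parts of
$\exp(i\sum_{k\le N}\nu_k\xi_k)$ for $\nu\in\{1,\ldots,L\}^N$. If
$|\xi_k-\xi'_k|\ge\delta$ for some $k\le N$, summing a geometric series gives
\[\langle c(\xi)-c(\xi')\rangle\ge\tfrac12\big(1-(L\sin(\delta/2))^{-1}\big)\ge\tfrac38\]
for large $L$. Put
$D(y)_k=1\wedge\min_{\xi'\in Q}\big(\xi'_k+16(\langle y-c(\xi')\rangle-\frac18)^+\big)$.
If $\langle y-c(\xi)\rangle\le1/8$, the choice $\xi'=\xi$ contributes $\xi_k$,
while any $\xi'$ with $\xi'_k<\xi_k-\delta$ contributes at least $1$.
\end{proof}

\begin{proposition}\label{fine}
An extension dominated by $\beta$ has a trivialization with constant bounded in
terms of $\|\beta\|$.
\end{proposition}
\begin{proof}
Note that $\|r\|\le\|\beta\|$. Take $u\ge\sum_k(2/3)^k\beta_k$ as in Lemma
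\ref{modulus}. Where $u(b)=0$ we have $Z_b=\{0\}$, and the maps $e,g$ below are
taken to be zero. Elsewhere put $\hat z=(2^{-k}z_k/u(b))\in Q$ for $z\in Z_b$.
For $\xi\in Q$ let $\xi^b$ be $(2^ku(b)\xi_k)$ clipped to $[-\beta(b),\beta(b)]$,
and put $r_b(\xi)=r(b,\xi^b)^\wedge$. If $|\xi_k-\zeta_k|\le\delta$ for $k\le N$,
then $[\xi^b-\zeta^b]\le(N\delta+2(3/4)^N)u(b)$. So the maps $r_b:Q\to Q$ are
uniformly equicontinuous.

We can therefore choose recursively $N_n>N_{n-1}$ and
$\delta_n\le\delta_{n-1}/2$, with associated $c_n,D_n$ from Lemma \ref{code},
such that
\begin{equation}\label{levels}
|\xi_k-\zeta_k|\le5\delta_n\ (k\le N_n)\ \Longrightarrow\
\|c_m(r_b\xi)-c_m(r_b\zeta)\|_\infty\le4^{-n}\quad(m<n,\ \text{all }b).
\end{equation}
Let $y=(y_n)$, with $y_n$ in the domain of $D_n$, and fix $k$. For the first $n$
with $N_n\ge k$ put $a_n=D_n(y_n)_k$. For later $n$ let $a_n$ be $D_n(y_n)_k$
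clipped to within $2\delta_{n-1}$ of $a_{n-1}$. Then $D(y)_k=\lim a_n$ defines a
continuous map $D$ into $Q$.

Put $\nu_j=\langle y_j-c_j(\xi)\rangle$. If $\nu_j\le1/8$ for all $j\le n$, the
clipping has no effect up to stage $n$, so $|D(y)_k-\xi_k|\le5\delta_n$ for
$k\le N_n$. In particular $D(y)=\xi$ if every $\nu_j\le1/8$. We claim that, when
$r_b\xi=\xi$,
\begin{equation}\label{lip}
2^{-m}\|c_m(r_bDy)-c_m(\xi)\|_\infty\le64\sum_n2^{-|m-n|}2^{-n}\nu_n .
\end{equation}
We may suppose that there is a first $n$ with $\nu_n>1/8$. The norm on the left
is always at most $2$, and by \eqref{levels} it is at most $4^{1-n}$ if $m<n-1$.
In either case the $n$th term on the right suffices.

Now define
\[e(b,z)=\big(2^{-n}u(b)c_n(\hat z)\big)_n,\qquad
g(b,y)=r\big(b,(D\tilde y)^b\big),\]
where $\tilde y_n$ is $2^ny_n/u(b)$ clipped to $[-1,1]$. By Lemma \ref{calc}
these are admissible, with norms at most $\|u\|$ and $\|\beta\|$, and
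$g(b,e(b,z))=z$ on $Z$. Hence $Z$ is equivalent to the extension
$Z'=\{(b,e(b,z)):(b,z)\in Z\}$, which has the retraction $r'(b,y)=e(b,g(b,y))$.
By \eqref{lip}, for $(b,y)\in Z'$ each coordinate in the $m$th block of
$r'(b,y+d)-y$ has modulus at most $64\sum_n2^{-|m-n|}\langle d_n\rangle$. Lemma
\ref{shear} applies with $K=192$.
\end{proof}

\section{Almost Contractive Extensions.}

In this section $B\subseteq\ell_\infty(I)$, and points of $B\times V$ are indexed
by the disjoint union $I\sqcup\N$.

\begin{definition}
Let $\sigma\in c_0(I\sqcup\N)$ with $0\le\sigma\le10^{-4}$. An extension is
\emph{$\sigma$-contractive} if its retraction can be chosen so that
\[|r_k(x)|\le\sum_la_{kl}|x_l|\quad(x\in B\times V),\qquad a_{kl}\ge0,\qquad
\sum_la_{kl}(1-\sigma_l)\le1+\sigma_k .\]
\end{definition}

The next lemma replaces a loss of norm that is merely small by one that also
vanishes at infinity.

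\begin{lemma}\label{weights}
Suppose that an extension $Z$ has retractions of norm at most $1+\epsilon$ for
every $\epsilon>0$. Then it is $\sigma$-contractive for some $\sigma$ of
arbitrarily small norm.
\end{lemma}
\begin{proof}
Let $0<\epsilon\le10^{-4}$, $\mu_n=1-2^{-n}\epsilon$ and
$\epsilon_n=2^{-n}\epsilon/3$. Take retractions $r^n$ whose coordinates are given
by members of $FBL(I\sqcup\N)$ of norm at most $1+\epsilon_n$. Choose finite sets
$\emptyset=F_1\subseteq F_2\subseteq\cdots\subseteq I\sqcup\N$, covering $\N$,
such that $r^m_k$ is within $\epsilon_{n+1}$ of $FBL(F_{n+1})$ whenever
$m\le n+1$ and $k\in F_n\cap\N$. Put $\sigma_l=1-\mu_{n-1}$, where $n\ge1$ is
least with $l\in F_{n+2}$, and $\sigma_l=0$ if there is no such $n$. Give
$L(B\times V)$ the equivalent lattice norm
\[\|f\|_\sigma=\inf\Big\{\sum a_l(1-\sigma_l):a\ge0,\ |f(x)|\le\sum a_l|x_l|\Big\}.\]

Define $\zeta^n(b,v)=r^n(b,v^n)$, where $v^n$ agrees with $\zeta^{n-1}(b,v)$ on
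$F_n\cap\N$ and with $v$ elsewhere. We claim that $\|\zeta^n_k\|_\sigma\le\mu_n$
for $k\in F_{n+1}\cap\N$. Inductively, the coordinates of $(b,v^n)$ have
$\sigma$-norm at most $1$, and those in $F_{n+2}$ at most $\mu_{n-1}$. Hence
$\|\zeta_k^n\|_\sigma\le1+\epsilon_n$ for every $k$, and for $k\in F_{n+1}$ it is
at most $(1+2\epsilon_n)\mu_{n-1}+\epsilon_n\le\mu_n$.

Also $\zeta^n=r^{n+1}(b,\zeta^n)$, and $(b,\zeta^n)$ agrees with $(b,v^{n+1})$ on
$F_{n+1}$. So $\|\zeta^{n+1}_k-\zeta^n_k\|_\sigma\le3\epsilon_{n+1}$ for
$k\in F_n\cap\N$. The coordinatewise limit $r$ of the $\zeta^n$ again retracts
each fibre onto $Z_b$, and $\|r_k\|_\sigma\le1<1+\sigma_k$.
\end{proof}

\begin{theorem}\label{step}
A $\sigma$-contractive extension $Z$ has a trivialization whose constant is
bounded by an absolute constant and which has the following property. Use its
inverse to regard $x=(b,z)\in Z$ as a function of $(b,w)\in B\times V$. Then for
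every continuous lattice seminorm $N$ on $L(B\times V)$ and $0\le\delta\le1/10$,
\begin{equation}\label{estimate}
\sup_{l}\frac{N(x_l)}{1-\sigma_l}\le(1+3\delta)\max\Big\{100\sup_jN(w_j),\
\sup_{l\in I}N(x_l),\ \sup_{\sigma_l>\delta^2}\frac{N(x_l)}{1-\sigma_l}\Big\}.
\end{equation}
\end{theorem}
\begin{proof}
We construct two equivalent sets, one a dominated extension of $B\times V_+^2$
and the other of $Z\times V_+^3$. The letter $C$ denotes absolute constants.

\emph{Step 1: a family of bounds.} Split $(a_{kl})$ into $E$, with columns in
$I$, and $A$, with columns in $\N$. With $\beta=E|b|$ we have
$|r(b,v)|\le\beta+A|v|$. Choose $n_1<n_2<\cdots$ with
$\sum_{l>n_{j+1}}A_{kl}\le2^{-j}$ for $k\le n_j$. Put
$\eta_k=\sqrt{\sigma_k}\vee(100j)^{-1}$, where $j$ is least with $k\le n_j$, so
that $0<\eta_k\le1/100$ and $\eta_k\to0$. Treating $\eta$ also as a diagonal
matrix, let
\[M=(1-\eta)A,\qquad R=\sum_{n\ge0}M^n,\qquad G=R\eta,\qquad \tau=1-\sigma.\]
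Since $\sigma_k\le\eta_k/100$, the hypothesis gives
$M\tau+0.99E\tau+0.98\eta\le\tau$ on $\N$. Therefore
\begin{equation}\label{mass}
RE\tau+G\1\le1.03 .
\end{equation}
We also have a maximum principle:
\begin{equation}\label{max}
f\in V_+,\ f\le Mf\quad\Longrightarrow\quad f=0 .
\end{equation}
Indeed, $F_j=\max_{k\le n_j}f_k/\tau_k$ satisfies
$F_j\le(1-\frac1{200j})F_{j+1}+2^{1-j}\|f\|_\infty$. Iteration gives
$F_j\le2^{2-j}\|f\|_\infty$, while $F_j$ increases with $j$.

For $t\in V_+$ put $h=h(b,t)=R\beta+Gt$. This is admissible by \eqref{mass}, and
$h=\beta+Mh+\eta t$. Suppose that $0\le t\le t^*$ and that $f\in V_+$ satisfies
$f\le\beta+Mf+\eta t^*$. To \emph{raise $t$ for $f$} will mean to replace it by
\[t'=t^*\wedge\big(t+(f-h(b,t))^+/\eta\big).\]
This has no effect if $f\le h(b,t)$, and it always achieves $f\le h'=h(b,t')$.
For if $t'_k<t_k^*$ then $h'_k\ge h_k+\eta_k(t'_k-t_k)\ge f_k$, and otherwise
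$f_k-h'_k\le(M(f-h'))_k$. So \eqref{max} applies to $(f-h')^+$.

\emph{Step 2: distances.} Apply Lemma \ref{modulus} to $r$, with base
$B\times V_+$ and bound $2h$, to get $u$ and $\mu$. Let
$\phi=\sum_{j\ge0}2^{-j}\mu^{\circ j}$, where $\mu^{\circ j}$ is the $j$th
iterate. This is a concave homeomorphism of $[0,\infty)$ with
$x\le\phi(x)\le x+1$ and $\phi\circ\mu\le2\phi$.

By Lemma \ref{dom}, $u\le u'(b)+\omega_0\cdot t$, where $u'\in L(B)_+$ and
$\omega_0\in\ell_1$ have norms at most $C$ and $\omega_0\ge(2^{-k})$. Let $H$ be
the matrix with $Hy=Ay+Gy+[y]\1$ for $y\ge0$. Its row sums are at most $4$, so
$\omega=\sum_{j\ge0}8^{-j}\omega_0H^j$ has norm at most $C$, and
$\omega H\le8\omega$. For $z\in V$ and $t,s,s'\in V_+$ put
\[u_1=u'+\omega\cdot(R\beta+t),\qquad u_2=u'+\omega\cdot(R\beta+|z|+s+s'),\qquad
\Delta_i(y)=u_i\phi([y]/u_i).\]
Here $u\phi(x/u)$ and $u\phi^{-1}(x/u)$ are read as $x$ when $u=0$, which makes
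them continuous. Each $\Delta_i$ is subadditive, $\Delta_i(y)\ge[y]$, and
\begin{equation}\label{two}
\Delta_1\big(r(b,v)-r(b,v')\big)\le2\Delta_1(v-v')\qquad(|v|,|v'|\le2h).
\end{equation}

\emph{Step 3: the two sets.} Choose $1=\lambda_0<\lambda_1<\cdots$ increasing to
$\lambda=3/2$, with $\phi(\lambda-\lambda_n)\le2^{1-n}$. Then choose
$N_n\uparrow\infty$ with $\lambda_{n-1}\le(1-\eta_k)\lambda_n$ for $k>N_n$. Given
$(b,z)\in Z$, $s\in V_+$ and a bounded sequence $v=(v_n)_{n\ge1}$ in $V$, put
$v_0=0$ and
\begin{gather*}
z_n=r(b,v_n),\qquad d_n=v_n-z_{n-1},\qquad
m_n=\max_{0\le\theta\le1}|r(b,z_{n-1}+\theta d_n)|,\\
\bar z_n=\lambda_{n-1}z/\lambda,\qquad S=\sup_{n\ge1}|v_n-\bar z_n|,\\
T=y+\beta+Ay+[y]\1,\quad\text{where }y=|z|+s+\beta+A(|z|+s).
\end{gather*}
Observe that $T$ does not involve $v$, and that $S\le s$ implies
$m_n+[d_n]\1\le T$.

Let $W$ consist of all $(b,z,t,s,s',v)$ such that $(b,z)\in Z$, $t,s,s'\in V_+$,
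$v_n\to z$ coordinatewise, and
\begin{enumerate}
\item[(a)] $|v_n|\le\lambda_{n-1}h$ for $n\ge1$;
\item[(b)] $(m_n)_k+\eta_k[d_n]\le\lambda_nh_k$ for $n\ge1$ and $k\le N_n$;
\item[(c)] $S\le s\le S+t$ and $s'\le t\le s'+T$.
\end{enumerate}
Conditions (a) and (b), up to stage $n$, imply $|z_n|\le m_n\le\lambda_nh$. To
see this, start from $|z_0|\le\beta\le h$. Inductively
$|z_{n-1}+\theta d_n|\le\lambda_{n-1}h$, so
$m_n\le\beta+\lambda_{n-1}Ah\le\lambda_{n-1}h/(1-\eta)$, which deals with
$k>N_n$.

On $W$ we have $|z|\le\lambda h$ and $S\le3h$. With (c) and $\omega H\le8\omega$
this gives $C^{-1}u_1\le u_2\le Cu_1$, and hence
$C^{-1}\Delta_1\le\Delta_2\le C\Delta_1$. Put
\[D_n=2^n\Delta_1(d_n),\qquad D'_n=2^n\Delta_2(v_n-\bar z_n)\qquad(n\ge1).\]
Since $v_n-z=d_n-\sum_{j\ge n}(z_j-z_{j-1})$, \eqref{two} yields
\[\Delta_1(v_n-z)\le3\sum_{j\ge n}\Delta_1(d_j),\qquad
\Delta_1(d_n)\le\Delta_1(v_n-z)+2\Delta_1(v_{n-1}-z).\]
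Moreover $[z]\le u_2$, so $\Delta_2(z)\le2u_2$ and
$\Delta_2(z-\bar z_n)\le2^{2-n}u_2$. With $D'_0=0$ it follows that
\[D_n'\le C\Big(u_2+\sum_{j\ge n}2^{n-j}D_j\Big),\qquad
D_n\le C(u_2+D'_n+D'_{n-1}).\]
Let $W_1$ and $W_2$ be the subsets of $W\times V_+$ on which the last component
$c$ satisfies $c\ge D$ and $c\ge D'$ respectively. By Lemma \ref{calc}(1) and the
last display, replacing $c$ by $c-D+D'$ is an equivalence $W_1\to W_2$, with both
norms at most $C$.

\emph{Step 4: $W_1$ is a dominated extension of $B\times V_+^2$.} The base
variables are $(b,t,c)$, and all the others are dominated by $3h+t$. To retract
an arbitrary $(z,s,s',v)$, we alter $v_1,v_2,\ldots$ in turn. Clip $v_n$ so that
(a) holds, let $d=v_n-z_{n-1}$, and put
\begin{gather*}
g(\theta)=\min_{k\le N_n}\big(\lambda_nh_k-|r_k(b,z_{n-1}+\theta d)|\big)/\eta_k,\\
a=[d]\wedge u_1\phi^{-1}(2^{-n}c_n/u_1)\wedge
\min_{0\le\theta\le1}\big(\theta[d]\vee g(\theta)\big).
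\end{gather*}
Replace $v_n$ by $z_{n-1}+(a/[d])d$, or by $z_{n-1}$ if $d=0$. Its coordinates
lie in the appropriate $L(X)$ by Lemma \ref{calc}. Condition (a) persists by
convexity, and $D_n\le c_n$. If $a=0$ then (b) is clear. If $a>0$ then
$g(\theta)\ge a$ whenever $\theta[d]<a$, hence also when $\theta[d]=a$, and this
is (b).

By \eqref{two}, $[z_n-z_{n-1}]\le2^{1-n}c_n$. We replace $z$ by $\lim z_n$, which
is an admissible function with values in $Z_b$. The coordinates of
$(v_n-\bar z_n)$ are regular families over $\N\cup\{\infty\}$, so $S$ is
admissible. Finally clip $s$ to $[S,S+t]$ and then $s'$ to $[(t-T)^+,t]$. The
result lies in $W_1$, and no point of $W_1$ has been moved.

\emph{Step 5: $W_2$ is a dominated extension of $Z\times V_+^3$.} Now the base
variables are $(b,z,s,s',c)$. We have $t\le t^*$, where $t^*=s'+T$, and
$|v_n|\le|z|+s$. Given an arbitrary $(t,v)$, first clip $t$ to $[s',t^*]$ and
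raise it for $|z|/\lambda$. This is allowed because $|z|\le\beta+A|z|$ and
$|z|\le T$.

Next clip $v_n$ to the order interval on which $|v_n|\le\lambda_{n-1}h$ and
$|v_n-\bar z_n|\le s$. This interval contains $\bar z_n$. If necessary, move
$v_n$ along the segment towards $\bar z_n$ until
$[v_n-\bar z_n]\le u_2\phi^{-1}(2^{-n}c_n/u_2)$. Now (a) holds, $S\le s$,
$D'\le c$ and $v_n\to z$, and increasing $t$ will preserve all of these.

Let $f=\sup_nf_n$, where
$f_n=(m_n+[d_n]\eta\chi_{\{1,\ldots,N_n\}})/\lambda_n$. As
$[v_n-\bar z_n]\le2^{-n}c_n$, Lemma \ref{calc}, with parameters
$(n,\theta)\in(\N\cup\{\infty\})\times[0,1]$, shows that $S$ and $f$ are
admissible. Every $y\in Z_b$ satisfies $|y|\le\beta+A|y|$, so
$m_n\le\beta+Am_n$ and therefore $m_n\le\beta+Mm_n+\eta m_n$. It follows that
$f\le\beta+Mf+\eta T$. Replace $t$ by $t\vee(s-S)$, which is at most $t^*$, and
raise it for $f$. This secures (b) and (c). Again no point of $W_2$ has been
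moved.

By Proposition \ref{fine} and \eqref{cone} we now have equivalences, all fixing
$b$,
\[B\times V\leftrightarrow B\times V_+^2\times V\leftrightarrow W_1\times V
\leftrightarrow W_2\times V\leftrightarrow Z\times V_+^3\times V
\leftrightarrow Z\times V .\]
Their composite has constant at most $C$. Under it $|z|\le\frac32(R\beta+Gt)$,
where $t$ is an admissible function of $w$ alone, of norm at most $2$.

\emph{Step 6: the estimate.} By homogeneity, assume that the maximum in
\eqref{estimate} is at most $1-\delta^2$. Then $N(w_j)\le1/100$, and
$N(x_l)\le\tau_l$ whenever $l\in I$ or $\sigma_l>\delta^2$. For $k\in\N$ put
$f_k=(N(x_k)-\tau_k)^+$, and let $F=\sup f_k<\infty$ and $q=G\1$.

From $|z|\le\beta+A|z|$ we get $f\le Af+2\sigma$. If $f_k>0$ then
$\sigma_k\le\delta^2$, so $\sigma_k\le\delta\eta_k$. Thus
$f\le Mf+(F+2\delta)\eta$. As $q=Mq+\eta$, \eqref{max} gives $f\le(F+2\delta)q$.
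On the other hand, if $q_k>1/2$ then \eqref{mass} gives
\[N(x_k)\le\tfrac32(1.03-q_k+q_k/50)<\tau_k,\]
so that $f_k=0$. Hence $F\le(F+2\delta)/2$, that is, $F\le2\delta$. The left hand
side of \eqref{estimate} is therefore at most
$1+2\delta/(1-\delta^2)\le(1+3\delta)(1-\delta^2)$.
\end{proof}

\section{Stably Free Banach Lattices.}

We call $P$ \emph{stably free} if $P*FBL(\kappa)\cong FBL(\kappa)$ for some
infinite $\kappa$. The axiom $\mathrm{MA}(\kappa)$ says that, in a partially
ordered set with the countable chain condition, any $\kappa$ dense sets are met
by a filter. It is provable for $\kappa=\aleph_0$. Martin's axiom asserts it for
all $\kappa<\cc$, and is relatively consistent with $\cc>\aleph_1$. See
\cite[Chapters II and VIII]{Ku}.

\begin{theorem}\label{stable}
Let $\kappa$ be infinite and $P$ a projective Banach lattice of density at most
$\kappa$. If $P$ is a contractive retract, or if $\mathrm{MA}(\kappa)$ holds,
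then $P*FBL(\kappa)\cong FBL(\kappa)$. The isomorphism and its inverse are
bounded by an absolute constant.
\end{theorem}
\begin{proof}
Write $P=L(X)$, where $X\subseteq\ell_\infty(I)$ and $|I|=\kappa$. Fix
retractions $\rho^n$ onto $X$ of norm at most $1+1/n$, all contractive in the
first case. Every index lies in a countable set which contains, with each $k$,
the coordinates on which the $\rho^n_k$ depend. So we can partition $I$ into
countable sets $J_\alpha$ $(\alpha<\kappa)$ such that each
$I_\alpha=\bigcup_{\beta<\alpha}J_\beta$ is closed in this sense. Adding
coordinates that vanish on $X$, we may take the $J_\alpha$ to be infinite.

The projection $X_\alpha$ of $X$ to $\ell_\infty(I_\alpha)$ is the fixed point
set of the map induced there by any $\rho^n$. Thus $X_{\alpha+1}$ is an extension
of $X_\alpha$, and at a limit $\alpha$ a bounded vector lies in $X_\alpha$ if its
restrictions lie in the earlier $X_\beta$. In the first case each extension is
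$0$-contractive by Lemma \ref{dom}. In the second, Lemma \ref{weights} applies.

Suppose that for every $\alpha$ we have chosen a trivialization
$(x|I_{\alpha+1},w_\alpha)\mapsto(x|I_\alpha,w'_\alpha)$ from Theorem \ref{step}.
Together these define an admissible map
\[\Phi:X\times\ell_\infty(\kappa\times\N)\to\ell_\infty(\kappa\times\N),\qquad
(x,w)\mapsto w',\]
with an absolute bound on its norm. We try to invert $\Phi$ by transfinite
recursion, expressing each $x_l$ as a member of $FBL(\kappa\times\N)$. Write
$100\nu(l)$ for its norm. The recursion can pass stage $\alpha$ provided that
$\nu$ is bounded on $I_\alpha$. If $\nu\le3$ throughout, then the norms of the
$w_\alpha$ also have an absolute bound, so $\Phi$ is an equivalence and we are
done. For a contractive retract, \eqref{estimate} with $\sigma=0$ and $\delta=0$
gives $\nu\le1$ by induction.

Now assume $\mathrm{MA}(\kappa)$. For each $\alpha$ and $n\in\N$ fix a
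trivialization associated with some $\sigma^{\alpha,n}\le4^{-n}/9$. We must
select one $n$ for each $\alpha$. For $v\in\ell_\infty(I_\alpha)_+$ consider the
lattice seminorm
\[N_v(f)=\inf\Big\{\sum a_lv(l)+\tfrac1{100}\sum a_j':\ a,a'\in\ell_1^+,\
|f(b,w)|\le\sum a_l|b_l|+\sum a'_j|w_j|\Big\}\]
on $L(X_\alpha\times V)$. Put $\Lambda_{\alpha,n}(v)=(N_v(x_k))_{k\in J_\alpha}$,
using the $n$th trivialization. If that one is selected then
$\nu|J_\alpha\le\Lambda_{\alpha,n}(\nu|I_\alpha)$. The map $\Lambda_{\alpha,n}$
is increasing, and $\Lambda_{\alpha,n}(cv)\le c\Lambda_{\alpha,n}(v)$ for
$c\ge1$. Each of its coordinates is upper semicontinuous on bounded sets for the
product topology.

Write $\|v\|_{\alpha,n}=\sup_{l\in I_{\alpha+1}}v(l)/(1-\sigma^{\alpha,n}_l)$. If
$v|J_\alpha=\Lambda_{\alpha,n}(v|I_\alpha)$ and $0<\delta\le1/10$, then
\eqref{estimate} gives
\begin{align}
\|v\|_{\alpha,n}&\le(1+3\delta)\max\Big\{1,\ \sup_{I_\alpha}v,\
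\max_{\sigma_l^{\alpha,n}>\delta^2}\frac{v(l)}{1-\sigma^{\alpha,n}_l}\Big\},
\label{local}\\
\|v\|_{\alpha,n}&\le(1+2^{-n})\max\big\{1,\ \sup_{I_\alpha}v\big\}.\label{global}
\end{align}
The second is the case $\delta^2=\|\sigma^{\alpha,n}\|_\infty$ of the first.

For a finite partial function $p$ from $\kappa$ to $\N$, define $v_p$ on $I$
recursively. On $J_\alpha$ it is $\Lambda_{\alpha,p(\alpha)}(v_p|I_\alpha)$ if
$\alpha\in\dom p$, and otherwise it is the constant $1\vee\sup_{I_\alpha}v_p$.
Put
\[\|p\|=1\vee\max_{\alpha\in\dom p}\|v_p\|_{\alpha,p(\alpha)},\qquad
\gamma(p)=\prod_{\alpha\in\dom p}(1+2^{-p(\alpha)}).\]
Then $v_p\le\|p\|$. Induction on $\alpha$, using \eqref{global}, shows that
$q\supseteq p$ implies
\begin{equation}\label{extend}
v_q\le\gamma(q\setminus p)v_p,\qquad\|q\|\le\gamma(q\setminus p)\|p\|.
\end{equation}
Say that $v:I_\beta\to[0,8]$ \emph{obeys} $q$ if
$v|J_\alpha\le\Lambda_{\alpha,q(\alpha)}(v|I_\alpha)$ for all $\alpha\in\dom q$
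below $\beta$.

\emph{Claim.} Given $p$, a finite $K\subseteq I$ and $\delta>0$, there is
$q\supseteq p$ with $\gamma(q\setminus p)<1+\delta$ such that every $v$ obeying
$q$ satisfies $v<v_p+\delta$ on $K\cap\dom v$.

This is trivial for empty $K$. Otherwise use induction on the largest $\alpha$
for which $J_\alpha$ meets $K$. By \eqref{extend} there is $p'\supseteq p$ with
$\alpha\in\dom p'$, $\gamma(p'\setminus p)<1+\delta$ and $v_{p'}<v_p+\delta/2$.
By semicontinuity there are a finite $K'\subseteq I_\alpha$ and $\delta'>0$ such
that $0\le v\le8$ and $v<v_{p'}+\delta'$ on $K'$ together imply
$\Lambda_{\alpha,p'(\alpha)}(v)<v_{p'}+\delta/2$ on $K\cap J_\alpha$. Decrease
$\delta'$ so that $\delta'<\delta/2$ and
$(1+\delta')\gamma(p'\setminus p)<1+\delta$. The inductive hypothesis for $p'$,
$K'\cup(K\cap I_\alpha)$ and $\delta'$ proves the claim.

Let $\mathbb P=\{p:\|p\|<2\}$, ordered by extension. To check the countable chain
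condition, take uncountably many of its members. We may assume that they are
non-empty and have $\|p\|\le c<2$. Choose $0<\delta\le1/10$ with
$(c+2\delta)e^{8\delta}<2$. For each of these $p$ apply the claim to the finite
set
\[K_p=\{l:\sigma_l^{\alpha,p(\alpha)}>(\delta/|p|)^2\text{ for some }\alpha\in\dom p\}\]
to get $q_p$. By the $\Delta$-system lemma there are $p\ne p'$ such that
$r=q_p\cup q_{p'}$ is a function.

For $\alpha\in\dom r$ let $g_\alpha$ be $1+3\delta/|p|$ if $\alpha\in\dom p$,
$1+3\delta/|p'|$ if $\alpha\in\dom p'\setminus\dom p$, and $1+2^{-r(\alpha)}$
otherwise. The product of these numbers is at most $e^{8\delta}$. We show by
induction that $(c+2\delta)\prod_{\beta\le\alpha}g_\beta$ bounds $v_r$ on
$I_{\alpha+1}$, and bounds $\|v_r\|_{\alpha,r(\alpha)}$ if $\alpha\in\dom r$. By
\eqref{global} and symmetry, only $\alpha\in\dom p$ needs attention. The
inductive hypothesis and \eqref{global} give $v_r\le8$ on $I_{\alpha+1}$, so this
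restriction obeys $q_p$. Hence
$v_r(l)/(1-\sigma_l^{\alpha,p(\alpha)})\le c+2\delta$ on $K_p\cap I_{\alpha+1}$,
and \eqref{local}, with $\delta/|p|$ in place of $\delta$, completes the step.
Thus $r\in\mathbb P$, so $p$ and $p'$ are compatible.

For each $\alpha$, the $q$ with $\alpha\in\dom q$ are dense in $\mathbb P$ by
\eqref{extend}. For each $l\in I$, the claim shows that those $q$ are dense for
which every $v$ obeying $q$ and defined at $l$ has $v(l)<3$. The union of a
filter meeting these $\kappa$ sets is a function $\kappa\to\N$, which we use to
select the trivializations. If $\nu\le3$ on $I_\alpha$, then $\nu\le8$ on
$I_{\alpha+1}$ by \eqref{global}. There $\nu$ obeys every member of the filter,
so $\nu\le3$ on $I_{\alpha+1}$, as required.
\end{proof}

\section{Which Stably Free Banach Lattices are Free?}

Let $\operatorname{gen}P$ be the least cardinality of a set that generates $P$ as
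a closed ideal. It is countable exactly when $P$ has a topological order unit.
For uncountable $\kappa$ we have $\operatorname{gen}FBL(\kappa)=\kappa$, because
fewer than $\kappa$ functions must all vanish on some coordinate axis. The next
theorem uses neither projectivity nor any extra axiom.

\begin{theorem}\label{big}
Let $\kappa$ have uncountable cofinality. If $P*FBL(\kappa)\cong FBL(\kappa)$ and
$\operatorname{gen}P=\kappa$, then $P\cong FBL(\kappa)$.
\end{theorem}
\begin{proof}
By \S2 we may take $P=L(X)$, for a retract $X$, and there is an equivalence
\[\ell_\infty(\Gamma)\to X\times\ell_\infty(\kappa),\qquad u\mapsto(\pi u,w(u)),
\qquad|\Gamma|=\kappa.\]
Rescale so that $\|w\|\le1/2$. We shall twice use the fact that if
$f\in FBL(\Gamma)$ vanishes whenever $u|\Gamma'=0$, then $f$ lies in the closed
ideal generated by the coordinates in $\Gamma'$. Indeed
$f(u)-f(u\chi_{\Gamma\setminus\Gamma'})$ lies in that ideal for every polynomial
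$f$, and so for every $f$.

If $|\Gamma'|<\kappa$, there is $u$ with $u|\Gamma'=0$ and $\pi u\ne0$. Otherwise
every $f\circ\pi$ $(f\in P)$ would lie in the ideal just mentioned, and composing
with an admissible right inverse of $\pi$ would give
$\operatorname{gen}P<\kappa$. By continuity we may take $u$ finitely supported.

Choose such a vector $u_+$, and $f_+\in P$ with $f_+(\pi u_+)=1$. Then choose
$u_-,f_-$ in the same way, with $u_-$ also avoiding the support of $u_+$ and the
coordinates on which $f_+\circ\pi$ depends. The function
$g=(1+f_-(\pi u_+))f_+-f_-$ has $g(\pi u_\pm)=\pm1$. Let $F$ be the union of the
two supports, and $\ell$ a linear functional on $\R^F$ with $\ell(u_\pm)=\pm1$.
Then $(y,d)\mapsto y^+u_++y^-u_-+d$ is an equivalence of $\R\times\ker\ell$ with
$\R^F$. In these new coordinates $g\circ\pi=y$ on the $y$-axis.

Repeat this $\kappa$ times, with disjoint sets $F$. As the cofinality is
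uncountable, for $\kappa$ of the choices there is a common bound for $\|g\|$ and
for the norms of the change of coordinates and its inverse. Make those changes
simultaneously. We obtain $\Xi\subseteq\Gamma$ of cardinality $\kappa$ and a
bounded family $(g_\xi)_{\xi\in\Xi}$ in $P$ such that $g_\xi(\pi u)=u_\xi$ on the
$\xi$-axis. The fact above and Lemma \ref{dom} give
$\omega^\xi\in\ell_1(\Gamma)_+$ with
\begin{equation}\label{coarse}
|g_\xi(\pi u)-u_\xi|\le\sum_\gamma\omega^\xi_\gamma|u_\gamma|,\qquad
\omega^\xi_\xi\le1/8 .
\end{equation}
Shrinking $\Xi$ again, assume that $\|\omega^\xi\|_1\le C$. Rosenthal's lemma
\cite[Lemma 1.1]{Ro} says that an infinite non-negative square matrix with
bounded row sums has a principal submatrix, of the same cardinality, whose
off-diagonal row sums are as small as we please. So we may also assume that
$\sum_{\gamma\in\Xi}\omega^\xi_\gamma\le1/4$ for $\xi\in\Xi$.

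Order the pairs $(j,n)$, $j<\kappa$, $n\ge0$, lexicographically. Choose distinct
$\xi(j,n)\in\Xi$ recursively, avoiding the fewer than $\kappa$ coordinates on
which the $w_i$ $(i\le j)$ and the earlier $g_{\xi(i,m)}\circ\pi$ depend. Write
$y_{j,n}=u_{\xi(j,n)}$ and $g_{j,n}=g_{\xi(j,n)}\circ\pi$, and let $u'$ denote
the remaining coordinates of $u$. The set
\[Z=\Big\{u:w_j(u)=\sum_{n\ge0}2^{-n}g_{j,n}(u)\text{ for all }j\Big\}\]
corresponds to the graph of an admissible map $X\to\ell_\infty(\kappa)$, so it is
equivalent to $X$.

Define $r_{j,0}=w_j$ and $r_{j,n+1}=2(r_{j,n}-g_{j,n})$. Then $r_{j,n}$ depends
only on $u'$ and the $y$'s that precede $y_{j,n}$. On $Z$ it equals
$\sum_{m\ge n}2^{n-m}g_{j,m}$, and conversely $u\in Z$ whenever the $r_{j,n}(u)$
are bounded. So $u\mapsto(u',z)$, where $z_{j,n}=y_{j,n}-r_{j,n}$, is an
admissible injection on $Z$.

For arbitrary $(u',z)$, solve $y_{j,n}=r_{j,n}+z_{j,n}$ recursively. We claim
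that each $y_{j,n}$, as a function of $(u',z)$, has norm at most $L=6+4C$.
Assuming this for the earlier ones, $\|r_{j,0}\|\le L/2$, while \eqref{coarse}
gives
\[\|r_{j,n+1}\|=2\|y_{j,n}-g_{j,n}-z_{j,n}\|\le2(L/4+C+1)=L-1 .\]
This proves the claim and shows that the solution lies in $Z$. Thus $Z$, and with
it $X$, is equivalent to $\ell_\infty(\Gamma)$.
\end{proof}

Combining Theorems \ref{stable} and \ref{big} gives our main positive result.

\begin{corollary}\label{main}
Let $\kappa$ have uncountable cofinality and let $P$ be projective of density at
most $\kappa$. Suppose that $P$ is a contractive retract or that
$\mathrm{MA}(\kappa)$ holds. Then $P\cong FBL(\kappa)$ if and only if
$\operatorname{gen}P=\kappa$.
\end{corollary}

\begin{corollary}
If $\kappa$ has uncountable cofinality and $FBL(\kappa)\cong P*W$, then $P$ or
$W$ is isomorphic to $FBL(\kappa)$.
\end{corollary}
\begin{proof}
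We use the Eilenberg--Pe\l czy\'nski swindle. Being the free product of a
sequence of copies of itself, $FBL(\kappa)$ is isomorphic to $P*W*P*W*\cdots$,
which absorbs both $P$ and $W$. Also
$\kappa\le\operatorname{gen}P+\operatorname{gen}W$, so Theorem \ref{big} applies
to one of the factors.
\end{proof}

\begin{remark}\label{rem}
Isomorphism cannot be replaced by isometry in Corollary \ref{main}. In $L(X)^*$
the sum of the evaluations at $x$ and $y$ has norm $\|\,|x|+|y|\,\|_\infty$.
Consider the real homomorphisms $\chi$ with $\|\chi+\chi'\|=1+\|\chi'\|$ for
every real homomorphism $\chi'$. The contractive retract
$L(\ell_\infty(\kappa)_+)$ has exactly one of these, while $FBL(\kappa)$ has one
for every choice of signs.

Nor is the absence of a topological order unit enough above $\aleph_1$. The
lattice $P=C([0,1]^{\aleph_2})*FBL(\aleph_1)$ is projective by \cite{AMR} and
\cite[Proposition 5.2]{MT}. It has density $\aleph_2$, but
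$\operatorname{gen}P=\aleph_1$.
\end{remark}

\section{A Projective Banach Lattice which is not Stably Free.}

A retraction can halt the growth of norms by forcing a coordinate to vanish. A
product projection cannot do so, and the next example exploits the difference.
The gliding hump argument in its proof is of the kind used in \cite[\S2]{AMR}.

\begin{theorem}\label{example}
There is a projective Banach lattice $P$, with density $\cc$ and
$\operatorname{gen}P=\cc$, such that no free product $P*W$ is isomorphic to a
free Banach lattice.
\end{theorem}
\begin{proof}
It is enough to find a projective $P=L(X)$ of density at most $\cc$ with the last
property, since we can then replace $X$ by $X\times\ell_\infty(\cc)$.

\emph{Construction.} For $j\ge1$ let $G_j$ be the set of odd multiples of
$2^{-j}$. These sets are closed and pairwise disjoint. By recursion on
$\alpha<\omega_1$ we define a set $\Theta$ of \emph{blocks} and a set $\mathcal N$
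of \emph{nodes}. Each node $p$ has a height $h(p)\ge0$ and a finite set
$E_p\subseteq\Theta\times\N$. Start with a root $o$, with $h(o)=0$ and
$E_o=\emptyset$. At stage $\alpha$ create a block $b=(\alpha,M,a,(q_i))$ for every
$M\ge0$ and all previously created nodes $a,q_1,q_2,\ldots$ such that
\[h(q_i)\le M,\qquad h(q_i)\to M,\qquad h(a)\ge M-2^{-j}\text{ if }M\in G_j .\]
The block $b$ has nodes $p=(b,i)$ for $i\in\N$, with \emph{parent} $p^-=q_i$ and
\[h(p)=M+1/i,\qquad E_p=E_{q_i}\cup E_a\cup\{(b,i)\}.\]
There are at most $\cc$ blocks and nodes. Put
$Y_p(e,t)=2^{h(p)}\big(e\wedge\bigwedge_{(b,i)\in E_p}it_b\big)$. Writing $e$
for $y_o$, let
\[X=\{(t,y)\in\ell_\infty(\Theta\sqcup\mathcal N):0\le t_b\le e,\
y_p=Y_p(e,t)\text{ for all }b,p\}.\]

\emph{$P$ is projective.} Fix $j$. Say that $p\ne o$ \emph{crosses} if the
interval $(h(p^-),h(p)]$ meets $G_j$. For each block $b$ there is a finite set
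$F_b$ of nodes such that every crossing node $p$ of $b$ has some $q\in F_b$ with
$E_q\subseteq E_p$ and $h(p)\le h(q)+2^{1-j}$. Indeed, if $M\notin G_j$ only
finitely many nodes of $b$ cross, and we take these. If $M\in G_j$ we take $a$
and the nodes $(b,i)$ with $i<2^j$.

For $v\in\ell_\infty(\Theta\sqcup\mathcal N)$ put $e=|v_o|$ and
$\hat t_b=|v_b|\wedge e$, and define $\rho(v)=(t,y)$ by
\[t_b=\Big(\hat t_b-2^j\sum_{q\in F_b}\big(Y_q(e,\hat t)-|v_q|\big)^+\Big)^+,
\qquad y_p=Y_p(e,t).\]
The coordinates of $\rho$ are lattice polynomials, and $\rho$ fixes $X$.

To estimate $y_p$, follow the finite chain of parents from $p$ to $o$. If no node
in it crosses, then $h(p)<2^{-j}$ and $y_p\le2^{2^{-j}}|v_o|$. Otherwise let $p'$
be the first that does, so that $h(p)\le h(p')+2^{1-j}$. Let $b$ be its block and
$q\in F_b$ the associated node. If $y_p>0$ then $t_b>0$, whence
$y_q\le Y_q(e,\hat t)\le|v_q|+2^{-j}e$. Therefore
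\[y_p\le2^{2^{2-j}}\big(|v_q|+2^{-j}|v_o|\big).\]
As $q$ does not depend on $v$, $\rho$ is an admissible retraction onto $X$, and
its norm tends to $1$ as $j\to\infty$.

\emph{Perturbations.} Fix one such $\rho$. Let $x=(t,y)\in X$ have $e=1$, and let
$b\in\Theta$ and $0<s\le1$. Replace $t_b$ by $t_b\vee s$, recompute
$y_q=Y_q(e,t)$ for $q\in F_b$ only, and apply $\rho$. The resulting points
$x^s\in X$ are bounded, converge coordinatewise to $x$ as $s\to0$, and have $e=1$
and $t_b>0$. For $b'\ne b$ the coordinate $t_{b'}$ is unchanged, unless $b$ occurs
in some $E_q$ with $q\in F_{b'}$. So a prescribed countable set of the $t_{b'}$
is unchanged for all $b$ outside a countable set, which does not depend on $x$.

\emph{$P$ is not a free factor.} Suppose that $U:P*W\to FBL(\Gamma)$ is an
isomorphism. The points $u\in\ell_\infty(\Gamma)$ then correspond to pairs
consisting of a point $x\in X$ and a real homomorphism on $W$, with
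$(Uf)(u)=f(x)$ for $f\in P$. Fix $u^0$ with $Ue(u^0)=1$, and a countable set
$\Gamma_0$ containing the coordinates on which $Ue$ depends.

By a \emph{mixture} we mean a random vector $d$ in $c_{00}(\Gamma)$, taking
finitely many values, with $\mathbb E|d_\gamma|\le1$ for every $\gamma$. Its
support is the union of the supports of its values, and is always required to
avoid $\Gamma_0$. A sum of mixtures with disjoint supports is a mixture. Let
$\psi_p=e\wedge\bigwedge_{(b,i)\in E_p}(it_b-e)\in P$, and say that $d$
\emph{activates} $p$ if $U\psi_p(u^0+d)>0$ for every value of $d$. In that case
$Uy_p(u^0+d)=2^{h(p)}$, so taking expectations in Lemma \ref{dom} gives
\[2^{h(p)}\le\|U\|(\|u^0\|_\infty+1).\]
The zero mixture activates $o$. For countable $\Gamma'\supseteq\Gamma_0$,
consider the supremum of the heights of the nodes activated by mixtures that
avoid $\Gamma'$. It is finite and decreases as $\Gamma'$ increases. After
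enlarging $\Gamma_0$, it has the same value $M$ for every $\Gamma'$. We shall
activate a node of height greater than $M$.

For each $m$, a recursion of length $\omega_1$ gives uncountably many mixtures
with disjoint supports, each activating a node of height greater than $M-1/m$.
Infinitely many of them satisfy $\|d\|_\infty\le R_m$ for a single integer
$R_m\ge1$. Keep $mR_m$ of those. List the mixtures kept for $m=1,2,\ldots$ as
$d^1,d^2,\ldots$, with corresponding nodes $q_i$. Then $M\ge h(q_i)\to M$. For
any $\omega\in\ell_1(\Gamma)_+$, some member of the $m$th group satisfies
\begin{equation}\label{small}
\sum_\gamma\omega_\gamma|d^i_\gamma|\le\|\omega\|_1/m
\quad\text{for every value of }d^i.
\end{equation}

Let $\Gamma_1\supseteq\Gamma_0$ be a countable set containing the supports of the
$d^i$ and the coordinates on which the $U\psi_{q_i}$ depend. Choose a mixture $d$
that avoids $\Gamma_1$ and activates a node $a$, with $h(a)\ge M-2^{-j}$ if
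$M\in G_j$. Let $\Gamma_2\supseteq\Gamma_1$ be a countable set containing the
support of $d$ and the coordinates on which $U\psi_a$ depends. The preimages
under $U$ of the generators in $\Gamma_2$ lie in the closed sublattice generated
by $W$, $e$ and countably many $t_{b'}$. Since $(\alpha,M,a,(q_i))$ is a block for
all large $\alpha<\omega_1$, we can choose such a block $b$ whose perturbations
leave those $t_{b'}$ unchanged.

Fix a value of $d$, and let $u=u^0+d$, with associated point $x\in X$. Replace $x$
by $x^s$ and keep the homomorphism on $W$. This gives points $u^s$ with
$\|u^s-u\|_\infty\le K$ for some $K$, which converge coordinatewise to $u$, agree
with $u$ on $\Gamma_2$, and satisfy $Ut_b(u^s)>0$. By truncating $u^s-u$ for
successively smaller $s$, we obtain $n\ge2K$ finitely supported vectors $d'$ with
$Ut_b(u+d')>0$, each bounded by $1/2$ on the supports of its predecessors. The
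average of their moduli is at most $1/2+K/n\le1$ in every coordinate. Choose one
of them at random, conditionally on $d$. Then $d''=d+d'$ is a mixture avoiding
$\Gamma_1$, and for some $c>0$ all its values satisfy
\[U\psi_a(u^0+d'')>0,\qquad Ut_b(u^0+d'')>c .\]

Every $f\in FBL(\Gamma)$ is continuous for some seminorm
$\sum\omega_\gamma|u_\gamma|$ with $\omega\in\ell_1(\Gamma)_+$. For Lemma
\ref{dom} provides polynomials $f_n$, and an $\omega$ that is positive on their
variables, with $|f-f_n|\le2^{-n}\sum\omega_\gamma|u_\gamma|$. Hence, by
\eqref{small}, there is $i>1/c$ for which both displayed inequalities survive the
addition of any value of $d^i$. Also
$U\psi_{q_i}(u^0+d''+d^i)=U\psi_{q_i}(u^0+d^i)>0$. Since
$\psi_{(b,i)}=\psi_{q_i}\wedge\psi_a\wedge(it_b-e)$, the mixture $d''+d^i$
activates $(b,i)$. Its height is $M+1/i$, which is a contradiction.
\end{proof}

\begin{corollary}
Under Martin's axiom, every projective Banach lattice of density at most $\kappa$
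is stably free if and only if $\kappa<\cc$.
\end{corollary}

\begin{corollary}
The statement that every projective Banach lattice of density $\aleph_1$ without
a topological order unit is isomorphic to a free Banach lattice is true under
$\mathrm{MA}(\aleph_1)$ and false under the continuum hypothesis. It is therefore
independent of ZFC, if ZFC is consistent. For contractive retracts it is a
theorem of ZFC.
\end{corollary}

\section{Some Open Problems.}

The least density of a projective Banach lattice that is not stably free is at
most $\cc$, and is at least the first cardinal at which $\mathrm{MA}(\kappa)$
fails.

\begin{question}
Is this density one of the familiar cardinal characteristics of the continuum?
\end{question}

Uncountable cofinality was used in Theorem \ref{big} only to make certain
constants uniform. That argument gives no absolute bound for the resulting
isomorphism.

\begin{question}
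Does Theorem \ref{big} hold for $\kappa=\aleph_\omega$? Does Corollary \ref{main}
hold with an absolute constant?
\end{question}

\end{document}
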